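\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\psv}{\mathsf{psv}}
\newcommand{\inv}{^{-1}}

\title{A short proof of the variety theorem for preclones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'Esik and Weil showed that varieties of tree languages correspond to
pseudovarieties of finitary preclones, and literal varieties to
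pseudovarieties of preclone-generators pairs. We give a short,
self-contained proof of both statements at once. It rests on one
elementary lemma: if the languages recognized by a morphism into a
finitary preclone are intersected with any family closed under Boolean
operations and quotients, the result is again the family of languages
recognized by a morphism. Each half of the correspondence is an
application of this lemma. Finitely determined preclones and
decompositions into syntactic preclones are not needed.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Eilenberg's variety theorem \cite{Eilenberg} matches the classes of
regular word languages having certain natural closure properties with
the pseudovarieties of finite monoids. Several analogues are known for
finite trees, cf.\ \cite{Almeida,Steinby,Esik}. The one considered here
is due to \'Esik and Weil \cite[Theorem~5.1]{EW}. Its algebras are the
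preclones, also known as non-symmetric operads, and it underlies their
algebraic description of first-order definable tree languages
\cite{EW2}.

A preclone has one sort for each nonnegative integer, and the preclones
used for recognition are only finite sort by sort. This affects the
classical proof at a crucial point: a preclone recognizes infinitely
many languages over a given alphabet, and a finite product may not
account for all of them. \'Esik and Weil therefore require
pseudovarieties to be closed under certain unions and inverse limits.
To exploit this closure, they introduce a sequence of congruences
$\sim_k$ and the class of $k$-determined preclones, write a preclone as
a limit of such preclones, and show that the finitely generated ones
divide products of syntactic preclones
\cite[Sections~2.4, 3.1 and~4.1]{EW}. Preclones with distinguished
generators call for a further comparison between two kinds of inverse
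limits \cite[Section~4.4]{EW}.

Variety theorems have since been established for algebras over a monad,
cf.\ \cite{Boj15,Boj20,Salamanca,UACM}. The proof of Urbat, Ad\'amek,
Chen and Milius \cite{UACM} avoids syntactic algebras, by means of
duality and profinite monads, but like that of \cite{Boj20} it assumes
finitely many sorts. The closest later work known to us is Blumensath's
\cite[Section~5]{Blumensath}, which allows infinitely many sorts. It
goes through a theory of syntactic algebras, and it uses a different
notion of pseudovariety: the algebras are finitely generated, and
closure under approximation on finitely many sorts at a time
(sort-accumulation points) is part of the definition.

In this paper, we prove the theorem of \'Esik and Weil for their own
closure operations, with and without distinguished generators, directly
from the definitions. Write $\Rec(\alpha)$ for the family of all
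languages recognized by a morphism $\alpha$ into a finitary preclone.
Our only tool is that, if a family $\cC$ is closed under Boolean
operations and quotients, then
\[
\Rec(\alpha)\cap\cC=\Rec(\gamma)\quad\text{for some onto morphism }\gamma .
\]
When $\cC$ comes from a variety of languages, $\gamma$ is a recognizer
that stays within the variety, and this is one half of the theorem. For
the other half, we let $\cC=\Rec(\beta_n)$, where $\beta_n$ maps into
the pseudovariety and recognizes the languages of $\Rec(\alpha)$ of rank
at most $n$. The images of the $\beta_n$ may have a limit which is not
finitary, and the intersection removes exactly this defect: the image of
$\gamma$ is a quotient of the images of both $\beta_n$ and $\alpha$, and
it agrees with the latter up to rank $n$.

The ingredients of this argument are not new. The outline, and the
lifting of morphisms through a free algebra, go back to Eilenberg. The
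passage from a finite, quotient-closed Boolean algebra of languages to a
congruence is the finite case of the duality of Gehrke, Grigorieff and
Pin \cite{GGP}, and it is used for variety theorems in \cite{AMMU,UACM}.
The idea of reaching a preclone by an inverse limit followed by a union
is from \cite[Proposition~4.5]{EW}. Our contribution is to obtain the
terms of that limit by intersecting families of languages. This replaces
the theory of finite determination, lets one lemma serve both halves of
the theorem, and is unaffected by the presence of generators.

The paper is organized as follows. Section~\ref{sec framework} recalls
the definitions, and Section~\ref{sec rec} proves the intersection
lemma. Section~\ref{sec psv} deduces that membership in a pseudovariety
can be read off the languages recognized. The variety theorem is stated
and proved in Section~\ref{sec var}. No result of the works cited above
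is used in the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebraic framework}\label{sec framework}

We follow the terminology of \cite{EW}. A \emph{ranked set} is a
sequence of sets $(X_n)_{n\ge0}$, viewed as their disjoint union.
Morphisms, equivalence relations and products are always taken rank by
rank.

\subsection{Preclones and their translations}

A \emph{preclone} is a ranked set $S$ with an element $\one\in S_1$ and
a composition, which sends $f\in S_n$ and $g_i\in S_{m_i}$
($1\le i\le n$) to an element $f\cdot(g_1\oplus\cdots\oplus g_n)$ of
rank $m_1+\cdots+m_n$. Here $\oplus$ is a notation for tuples. We write
$S_{n,m}$ for the set of $n$-tuples whose ranks add up to $m$, and $\bk$
for the tuple of $k$ copies of $\one$. The axioms are $\one\cdot f=f$,
$f\cdot\mathbf{n}=f$ and
\[
\bigl(f\cdot(g_1\oplus\cdots\oplus g_n)\bigr)\cdot(h_1\oplus\cdots\oplus h_n)
= f\cdot(g_1\cdot h_1\oplus\cdots\oplus g_n\cdot h_n),
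\]
where each $h_i$ is an $m_i$-tuple. Morphisms, sub-preclones,
congruences and products are those of many-sorted algebra. A preclone is
\emph{finitary} if it has finitely many elements of each rank.

The \emph{left} and \emph{right translations} of $S$ are the maps,
defined on some $S_n$, of the form
\[
t\mapsto u\cdot(\bk_1\oplus t\oplus\bk_2)\quad(u\in S_{k_1+1+k_2})
\qquad\text{and}\qquad
t\mapsto t\cdot v\quad(v\in S_{n,k}).
\]
The following criterion is classical in universal algebra.

\begin{lem}\label{translations}
An equivalence relation on a preclone which is preserved by all
translations is a congruence.
\end{lem}

\begin{proof}
As a function of $f$, the composite $f\cdot(g_1\oplus\cdots\oplus g_n)$
is a right translation. As a function of $g_i$, it is the left
translation where $u$ is the composite with $\one$ in place of $g_i$,
$k_1=\sum_{j<i}m_j$ and $k_2=\sum_{j>i}m_j$. So the arguments can be
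replaced by equivalent ones, one at a time.
\end{proof}

\subsection{Generators and free preclones}

A \emph{preclone-generators pair}, or \emph{$pg$-pair}, is a preclone
$S$ together with a generating subset $A$. It is finitary if $S$ is
finitary and $A$ is finite. A morphism $(S,A)\to(T,B)$ is a preclone
morphism sending $A$ into $B$. We call it \emph{onto}, and we call
$(T,B)$ a \emph{quotient} of $(S,A)$, if it sends $A$ onto $B$. If it is
an inclusion, $(S,A)$ is a sub-pair of $(T,B)$. The product of $(S,A)$
and $(T,B)$ has $A\times B$ as its set of generators, and its preclone
is the one they generate in $S\times T$.

An \emph{alphabet} is a finite ranked set. The free preclone over an
alphabet $\Sigma$ is written $\Sigma M$. Its elements of rank $k$ are
the finite $\Sigma$-labeled trees with $k$ additional variable leaves,
numbered from left to right, and composition is substitution. We only
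use its freeness: a morphism $\Sigma M\to S$ amounts to a
rank-preserving map $\Sigma\to S$.

From now on, we treat two cases together. In the \emph{plain case}, the
word \emph{algebra} means preclone. In the \emph{literal case}, it means
$pg$-pair, and $\Sigma M$ stands for $(\Sigma M,\Sigma)$. In both cases,
a morphism $\alpha\colon\Sigma M\to S$ maps onto a subalgebra of $S$,
its \emph{image}, whose generators in the literal case are
$\alpha(\Sigma)$. Also, a morphism from $\Sigma M$ into a finite product
amounts to a tuple of morphisms into the factors.

\begin{lem}\label{lifting}
If $\pi\colon S\to T$ is onto, every morphism $\beta\colon\Delta M\to T$
is of the form $\pi\circ h$ for some morphism $h\colon\Delta M\to S$.
\end{lem}

\begin{proof}
Let $h$ send each letter $\delta$ to a preimage of $\beta(\delta)$,
chosen among the generators in the literal case.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
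\section{Recognizable tree languages}\label{sec rec}

A \emph{tree language} of rank $k$ over $\Sigma$ is a subset $L$ of
$\Sigma M_k$. Its left and right \emph{quotients} are the sets
$p\inv(L)$, where $p$ is a left or right translation of $\Sigma M$ with
values in $\Sigma M_k$. We say that a family $\cC=(\cC_k)_{k\ge0}$ of
languages over $\Sigma$ is \emph{closed} if each $\cC_k$ is a Boolean
algebra of subsets of $\Sigma M_k$ (containing $\emptyset$ and
$\Sigma M_k$), and if $\cC$ contains the quotients of its members. Any
intersection of closed families is closed.

\subsection{The languages recognized by a morphism}

If $\alpha\colon\Sigma M\to S$ is a morphism, we let
\[
\Rec_k(\alpha)=\{\alpha\inv(F)\mid F\subseteq S_k\}
\qquad\text{and}\qquad
\Rec(\alpha)=(\Rec_k(\alpha))_{k\ge0}.
\]
These languages are said to be \emph{recognized} by $\alpha$, and by
$S$. They are the unions of \emph{fibers} $\alpha\inv(x)$ of a given
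rank. A language is \emph{recognizable} if some finitary algebra
recognizes it. Passing to images shows that this notion is the same in
the plain and the literal case.

\begin{lem}\label{rec}
Let $\alpha\colon\Sigma M\to S$ be a morphism.
\begin{enumerate}
\item[(1)] The family $\Rec(\alpha)$ is closed.
\item[(2)] If $\gamma\colon\Sigma M\to T$ is onto and
$\Rec(\gamma)\subseteq\Rec(\alpha)$, then $\gamma=q\circ\alpha$ for a
morphism $q$ from the image of $\alpha$ onto $T$. Moreover, $q$ is
bijective in each rank $k$ such that $\Rec_k(\gamma)=\Rec_k(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Closure under Boolean operations is clear. If $p$ is a translation
of $\Sigma M$, applying $\alpha$ to its parameters gives a translation
$p'$ of $S$ with $\alpha\circ p=p'\circ\alpha$. Hence
$p\inv(\alpha\inv(F))=\alpha\inv({p'}\inv(F))$.

(2) Each fiber of $\gamma$ is a union of fibers of $\alpha$, so
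$q(\alpha(t))=\gamma(t)$ defines a map. It is a morphism, and it sends
$\alpha(\Sigma)$ onto $\gamma(\Sigma)$. If
$\Rec_k(\gamma)=\Rec_k(\alpha)$, then $\gamma$ and $\alpha$ have the
same nonempty fibers of rank $k$.
\end{proof}

We now come to the lemma on which the paper rests.

\begin{lem}[Intersection lemma]\label{intersection}
Let $\alpha$ be a morphism from $\Sigma M$ into a finitary algebra, and
let $\cC$ be a closed family over $\Sigma$. There is a morphism $\gamma$
from $\Sigma M$ onto a finitary algebra such that
$\Rec(\gamma)=\Rec(\alpha)\cap\cC$.
\end{lem}

\begin{proof}
The family $\cD=\Rec(\alpha)\cap\cC$ is closed, and each $\cD_k$ is
finite. For $s,t\in\Sigma M_k$, let $s\equiv t$ if $s$ and $t$ belong to
the same members of $\cD_k$. If a language $L\in\cD$ separates $p(s)$
from $p(t)$ for some translation $p$, then $p\inv(L)\in\cD$ separates
$s$ from $t$. Thus $\equiv$ is a congruence by
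Lemma~\ref{translations}. Its classes of rank $k$ are the atoms of the
finite Boolean algebra $\cD_k$, so there are finitely many of them, and
their unions are exactly the members of $\cD_k$. We take for $\gamma$
the projection onto $\Sigma M/{\equiv}$, with generators
$\gamma(\Sigma)$ in the literal case.
\end{proof}

\subsection{Syntactic algebras}

The variety theorem is stated in \cite{EW} in terms of syntactic
algebras. This subsection serves only to connect that formulation with
ours.

Let $L$ be recognized by a morphism $\alpha$ into a finitary algebra,
and let $\cC$ be the least closed family containing $L$. Then
$\cC\subseteq\Rec(\alpha)$, so Lemma~\ref{intersection} gives an onto
morphism $\eta_L\colon\Sigma M\to M_L$ with $\Rec(\eta_L)=\cC$. The
finitary algebra $M_L$ is the \emph{syntactic algebra} of $L$.

\begin{cor}\label{syntactic}
The algebra $M_L$ recognizes $L$, and it is a quotient of a subalgebra
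of every algebra that recognizes $L$.
\end{cor}

\begin{proof}
We have $L\in\Rec(\eta_L)$. If $\beta$ recognizes $L$, then
$\Rec(\eta_L)=\cC\subseteq\Rec(\beta)$ by Lemma~\ref{rec}(1), and
Lemma~\ref{rec}(2) applies.
\end{proof}

\begin{remark}
This is the same algebra as in \cite{EW}, where $s$ and $t$ are
identified when $c(s)\in L\Leftrightarrow c(t)\in L$ for all
\emph{contexts} $c\colon t\mapsto u\cdot(\bk_1\oplus t\cdot v\oplus\bk_2)$.
Indeed, by the axioms, two translations on the same side compose to a
single one, and
\[
\bigl(u\cdot(\bk_1\oplus t\oplus\bk_2)\bigr)\cdot(v'\oplus v\oplus v'')
=\bigl(u\cdot(v'\oplus\one\oplus v'')\bigr)\cdot
(\mathbf{m}'\oplus t\cdot v\oplus\mathbf{m}'')
\]
when $v'\in\Sigma M_{k_1,m'}$ and $v''\in\Sigma M_{k_2,m''}$. So the
contexts are exactly the composites of translations, and $\cC$ consists
of the Boolean combinations of the sets $c\inv(L)$.
\end{remark}

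%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pseudovarieties of preclones and of $pg$-pairs}\label{sec psv}

An \emph{$\omega$-diagram} is a sequence of morphisms
$\varphi_n\colon T^{(n+1)}\to T^{(n)}$, $n\ge0$. In the plain case, its
\emph{inverse limit} is the preclone of all sequences
$(x_n)\in\prod_nT^{(n)}$ such that $\varphi_n(x_{n+1})=x_n$ for all $n$.
In the literal case, the generators of the limit are those of these
sequences which consist of generators, and its preclone is the one they
generate.

A \emph{pseudovariety} is a class of finitary algebras closed under
isomorphisms, subalgebras, quotients, finite products, and those inverse
limits of $\omega$-diagrams which are finitary. In the plain case, it
must also contain each finitary preclone which is the union of an
increasing sequence (an \emph{$\omega$-chain}) of its members.

\begin{remark}\label{trivial}
Finite products include the empty one, so a pseudovariety of preclones
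contains all \emph{trivial} preclones, those with at most one element of
each rank. The empty product of $pg$-pairs has a generator in every rank
and is not finitary. In the literal case, we therefore read this
requirement as saying that the class contains all trivial finitary
pairs. This is tacit in \cite{EW}, whose proof takes the empty language
to be recognized over every alphabet, and it cannot be omitted. The
finitary pairs whose generators all have rank~1 satisfy the other
conditions, but recognize no language over an alphabet with a binary
letter.
\end{remark}

\begin{prop}\label{membership}
Let $\bV$ be a pseudovariety and let $S$ be a finitary algebra. If each
language recognized by $S$ is recognized by some member of $\bV$, then
$S\in\bV$.
\end{prop}

\begin{proof}
Suppose first that there is an onto morphism
$\alpha\colon\Sigma M\to S$. For each language in $\Rec(\alpha)$, choose
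a morphism into a member of $\bV$ which recognizes it. Let $\beta_n$ be
the tuple of the finitely many morphisms chosen for the languages of
rank at most $n$. Then $\beta_n$ maps into a member of $\bV$, the
families $\Rec(\beta_n)$ increase with $n$, and
$\Rec_k(\alpha)\subseteq\Rec_k(\beta_n)$ for $k\le n$. By
Lemma~\ref{intersection}, there are onto morphisms
$\gamma_n\colon\Sigma M\to T^{(n)}$ with
\[
\Rec(\gamma_n)=\Rec(\alpha)\cap\Rec(\beta_n).
\]
We apply Lemma~\ref{rec}(2) three times.
\begin{itemize}
\item Since $\Rec(\gamma_n)\subseteq\Rec(\beta_n)$, the algebra
$T^{(n)}$ is a quotient of the image of $\beta_n$. So $T^{(n)}\in\bV$.
\item Since $\Rec(\gamma_n)\subseteq\Rec(\gamma_{n+1})$, there is a
morphism $\varphi_n\colon T^{(n+1)}\to T^{(n)}$ with
$\gamma_n=\varphi_n\circ\gamma_{n+1}$.
\item Since $\Rec(\gamma_n)\subseteq\Rec(\alpha)$, with equality in
ranks $k\le n$, there is an onto morphism $q_n\colon S\to T^{(n)}$ with
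$\gamma_n=q_n\circ\alpha$, which is bijective in ranks $k\le n$.
\end{itemize}
As $\alpha$ is onto, $q_n=\varphi_n\circ q_{n+1}$. In rank $k$, the maps
$q_n$, and hence the maps $\varphi_n$, are bijections for all $n\ge k$.
In the literal case, they also restrict to bijections between the sets
of generators of rank $k$. It follows that $s\mapsto(q_n(s))_n$ is an
isomorphism from $S$ to the inverse limit of the $\varphi_n$. This limit
is therefore finitary, and $S\in\bV$.

This settles the literal case, since every finitary pair $(S,A)$ is a
quotient of $(AM,A)$. In the plain case, $S$ is the union of the
$\omega$-chain of the sub-preclones generated by the finite sets
$S_0\cup\cdots\cup S_n$. These inherit the hypothesis on $S$, so they
lie in $\bV$ by the first part. Hence $S\in\bV$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Varieties of tree languages}\label{sec var}

A \emph{variety of tree languages} $\cW$ assigns to each alphabet
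$\Sigma$ a closed family $\cW_\Sigma$ of recognizable languages, in such
a way that $h\inv(L)\in\cW_\Delta$ whenever $L\in\cW_\Sigma$ and
$h\colon\Delta M\to\Sigma M$ is a morphism. In the literal case, the
morphisms $h$ are those sending letters to letters, and $\cW$ is called
a \emph{literal variety}.

\subsection{The correspondence with pseudovarieties}

For a pseudovariety $\bV$, let $\var(\bV)$ consist of the recognizable
languages whose syntactic algebra lies in $\bV$. By
Corollary~\ref{syntactic}, these are exactly the languages recognized by
some member of $\bV$, and we use only this description. For a variety
$\cW$, let $\psv(\cW)$ be the class of the finitary algebras all of
whose recognized languages, over all alphabets, lie in $\cW$.

\begin{thm}[\'Esik and Weil]\label{main}
The map $\var$ is a lattice isomorphism from the pseudovarieties of
preclones to the varieties of tree languages, and from the
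pseudovarieties of $pg$-pairs to the literal varieties of tree
languages. In both cases, its inverse is $\psv$.
\end{thm}

\begin{proof}
Let $\bV$ be a pseudovariety and $\cW$ a variety, in either case.

\smallskip
(1) \emph{$\var(\bV)$ is a variety.} It contains the empty language of
each rank, which the trivial quotient of $\Sigma M$ recognizes. Since
$\bV$ is closed under products, any two languages of $\var(\bV)$ over
$\Sigma$ lie in $\Rec(\alpha)$ for a single morphism $\alpha$ into a
member of $\bV$. Their Boolean combinations and quotients lie in
$\Rec(\alpha)$ by Lemma~\ref{rec}(1), and their inverse images under a
morphism $h\colon\Delta M\to\Sigma M$ lie in $\Rec(\alpha\circ h)$.

\smallskip
(2) \emph{$\psv(\cW)$ is a pseudovariety.} Let $S$ be finitary and let
$\alpha\colon\Sigma M\to S$ be a morphism. We must show that
$\Rec(\alpha)\subseteq\cW_\Sigma$ when $S$ is trivial, or is obtained
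from members of $\psv(\cW)$ by one of the closure operations.

If $S$ is a quotient or the union of an $\omega$-chain, then $\alpha$
factors through a morphism into a member of $\psv(\cW)$, by
Lemma~\ref{lifting} or by the finiteness of $\Sigma$ respectively. That
morphism recognizes every language in $\Rec(\alpha)$.

If $S$ is a subalgebra, a product, an inverse limit or a trivial
algebra, then distinct elements of $S_k$ are separated by morphisms
$\pi_i$ from $S$ into members of $\psv(\cW)$. As $S_k$ is finite,
finitely many $\pi_i$ suffice (possibly none). For $x\in S_k$, the fiber
$\alpha\inv(x)$ is then the finite intersection of the languages
$(\pi_i\circ\alpha)\inv(\pi_i(x))$, so it lies in $\cW_\Sigma$. Each
member of $\Rec_k(\alpha)$ is a finite union of such fibers.

\smallskip
(3) \emph{$\var(\psv(\cW))=\cW$.} The inclusion $\subseteq$ holds by
definition. Let $L\in\cW_\Sigma$, and let $\alpha$ be a morphism into a
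finitary algebra which recognizes $L$. Lemma~\ref{intersection} gives an
onto morphism $\gamma\colon\Sigma M\to T$, with $T$ finitary, such that
\[
L\in\Rec(\gamma)=\Rec(\alpha)\cap\cW_\Sigma .
\]
By Lemma~\ref{lifting}, every morphism $\Delta M\to T$ is of the form
$\gamma\circ h$. The languages it recognizes are inverse images under
$h$ of members of $\Rec(\gamma)$, so they lie in $\cW_\Delta$. Thus
$T\in\psv(\cW)$ and $L\in\var(\psv(\cW))$.

\smallskip
(4) \emph{$\psv(\var(\bV))=\bV$.} The inclusion $\supseteq$ holds by
definition, and the inclusion $\subseteq$ is
Proposition~\ref{membership}.

\smallskip
So $\var$ and $\psv$ are inverse bijections, and both preserve
inclusion. The pseudovarieties form a complete lattice, being closed
under arbitrary intersections, and an order isomorphism preserves meets
and joins.
\end{proof}

\subsection{Generated pseudovarieties}

The same argument also yields the description of generated
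pseudovarieties in \cite[Corollary~4.17]{EW}, which is obtained there by
commuting the closure operators with one another.

\begin{cor}
Let $\bK$ be a class of finitary preclones. Up to isomorphism, the least
pseudovariety containing $\bK$ consists of the finitary unions of
$\omega$-chains of finitary inverse limits of $\omega$-diagrams of
quotients of sub-preclones of finite products of members of $\bK$.
\end{cor}

\begin{proof}
These preclones lie in every pseudovariety containing $\bK$. Conversely,
let $\cW$ consist of the languages recognized by finite products of
members of $\bK$. Step~(1) above uses only finite products, the empty
one included, so $\cW$ is a variety. By step~(2), $\psv(\cW)$ is a
pseudovariety, and it contains $\bK$. If $S\in\psv(\cW)$, the morphisms
$\beta_n$ in the proof of Proposition~\ref{membership} can be chosen to
map into finite products of members of $\bK$, and that proof exhibits
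$S$ in the stated form.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\small

\bibitem{AMMU}
J. Ad\'amek, S. Milius, R. Myers, H. Urbat,
Generalized Eilenberg theorem I: local varieties of languages.
In: \emph{FoSSaCS 2014}, Lect. Notes in Computer Science 8412, Springer,
2014, 366--380.

\bibitem{Almeida}
J. Almeida,
On pseudovarieties, varieties of languages, filters of congruences,
pseudoidentities and related topics,
\emph{Algebra Universalis}, 27 (1990), 333--350.

\bibitem{Blumensath}
A. Blumensath,
Algebraic language theory for Eilenberg--Moore algebras,
\emph{Logical Methods in Computer Science}, 17(2) (2021), 6:1--6:60.

\bibitem{Boj15}
M. Boja\'nczyk,
Recognisable languages over monads,
arXiv:1502.04898, 2015.

\bibitem{Boj20}
M. Boja\'nczyk,
Languages recognised by finite semigroups, and their generalisations to
objects such as trees and graphs, with an emphasis on definability in
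monadic second-order logic,
arXiv:2008.11635, 2020.

\bibitem{Eilenberg}
S. Eilenberg,
\emph{Automata, Languages, and Machines}, vol. B, Academic Press, 1976.

\bibitem{Esik}
Z. \'Esik,
A variety theorem for trees and theories,
\emph{Publicationes Mathematicae}, 54 (1999), 711--762.

\bibitem{EW}
Z. \'Esik, P. Weil,
Algebraic recognizability of regular tree languages,
\emph{Theoret. Comput. Sci.}, 340 (2005), 291--321; arXiv:cs/0609113.

\bibitem{EW2}
Z. \'Esik, P. Weil,
Algebraic characterization of logically defined tree languages,
arXiv:0709.2962, 2007.

\bibitem{GGP}
M. Gehrke, S. Grigorieff, J.-\'E. Pin,
Duality and equational theory of regular languages.
In: \emph{ICALP 2008}, Lect. Notes in Computer Science 5126, Springer,
2008, 246--257.

\bibitem{Salamanca}
J. Salamanca,
Unveiling Eilenberg-type correspondences: Birkhoff's theorem for
(finite) algebras + duality,
arXiv:1702.02822, 2017.

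\bibitem{Steinby}
M. Steinby,
A theory of tree language varieties.
In: \emph{Tree Automata and Languages} (M. Nivat, A. Podelski, eds.),
North Holland, 1992, 57--81.

\bibitem{UACM}
H. Urbat, J. Ad\'amek, L.-T. Chen, S. Milius,
Eilenberg theorems for free,
arXiv:1602.05831, 2016.

\end{thebibliography}

\end{document}
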